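# The Topological Centre Problem for Amenable Kac Algebras and the Quantum Groups Containing Them

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb G$ be a second countable, co-amenable locally compact quantum group. Suppose that $\mathbb G$ has a non-compact closed quantum subgroup, possibly $\mathbb G$ itself, which is a unimodular Kac algebra with co-amenable dual. We prove that the topological centres of $L_1(\mathbb G)^{**}$ and $\mathrm{LUC}(\mathbb G)^*$ are precisely $L_1(\mathbb G)$ and $\mathrm M(\mathbb G)$. Both results follow from one factorization theorem for bounded sequences in $L_\infty(\mathbb G)$. Its proof needs no classical points, no compact open subgroup and no structure theory. Translations by group elements are replaced by random vector functionals, built from projections which nearly solve an isoperimetric problem.

## 1. Introduction

For a locally compact group $G$, the topological centre of $L_1(G)^{**}$ is $L_1(G)$ (Lau–Losert [13]), and that of $\mathrm{LUC}(G)^*$ is $\mathrm M(G)$ (Lau [12]). Neufang [17] derived both theorems, for non-compact $G$, from a factorization of bounded families in $L_\infty(G)$. He observed that a similar factorization in $VN(G)$ would settle the dual conjectures on the Fourier algebra $A(G)$. The algebras $L_1(G)$ and $A(G)$ are the two classical examples of the convolution algebra of a Kac algebra. In this paper we prove a factorization theorem at that level, and use it to obtain the following results.

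Throughout, $\mathbb G$ is a locally compact quantum group in the sense of [11]. We assume that it is second countable and co-amenable, so that $L_1(\mathbb G)$ is separable and has a bounded approximate identity. We call a Kac algebra *unimodular* if its Haar weight is a trace which is both left and right invariant, and *strongly amenable* if its dual is co-amenable. Our hypothesis is:

**(H)** *$\mathbb G$ has a non-compact closed quantum subgroup $\mathbb H$ which is a strongly amenable unimodular Kac algebra.*

**Theorem 1.1.** *If (H) holds, then $Z_t(L_1(\mathbb G)^{**})=L_1(\mathbb G)$.*

**Theorem 1.2.** *If (H) holds, then $Z_t(\mathrm{LUC}(\mathbb G)^*)=\mathrm M(\mathbb G)$.*

Let us fix the notation. For $a,b\in L_1(\mathbb G)$, $y\in L_\infty(\mathbb G)$ and $m,\Psi\in L_1(\mathbb G)^{**}$, the first Arens product is given by
$$\langle y\odot a,b\rangle=\langle y,a*b\rangle,\qquad \langle \Psi\odot y,a\rangle=\langle \Psi,y\odot a\rangle,\qquad \langle m\odot \Psi,y\rangle=\langle m,\Psi\odot y\rangle .$$
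The same formulas define a product on the dual of $\mathrm{LUC}(\mathbb G)=L_\infty(\mathbb G)\odot L_1(\mathbb G)$. This dual contains $\mathrm M(\mathbb G)=C_0(\mathbb G)^*$ through $\langle\mu,y\odot a\rangle=\langle y,a*\mu\rangle$. In either algebra, the topological centre $Z_t$ is the set of elements whose left multiplication is $w^*$-$w^*$-continuous. The unitary antipode reverses convolution, so Theorem 1.1 also holds for the second Arens product. Thus $L_1(\mathbb G)$ is strongly Arens irregular.

The closest earlier work concerns Fourier algebras. Lau and Losert [14, 15] treated discrete amenable groups, second countable amenable groups whose closed commutator subgroup is not open, and certain infinite products. Filali and Galindo [6] treat further classes of large compact groups, and list the known cases, which include $SU(2)$. Losert [16] showed that $A(G)$ is not strongly Arens irregular if $G$ is discrete and contains a non-abelian free group. The problem was carried over to quantum groups by Hu, Neufang and Ruan [9, 10].

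We add some comments on the scope and the method.

- Taking $\mathbb H=\mathbb G$, the theorems cover every second countable non-compact unimodular Kac algebra which is co-amenable together with its dual.

- In general $\mathbb G$ need not be a Kac algebra, unimodular, or amenable. For instance, (H) holds if $\mathbb G$ has a closed subgroup $\mathbb Z$, or a closed quantum subgroup dual to a non-discrete unimodular group. The latter case includes the extensions of Vaes–Vainerman [19] with such a kernel.

- The two conjectures in [17] follow for second countable, amenable, unimodular, non-discrete groups. A counterexample for $SU(3)$ was announced in 2004; see the account in [9]. We know of no published proof of that announcement, and it is incompatible with Theorem 1.1.

- The classical proof uses that convolution by a point mass is isometric. In a quantum group, convolution by a pure state may lose almost all the norm. We must therefore construct functionals $\psi$ near infinity for which $\|a*\psi\|$ controls $a$ (Proposition 3.4). We first find projections which are almost invariant under translation and have nearly minimal weighted trace. If their traces are unbounded, minimality forces conjugation to disperse them (Proposition 3.2). A Gaussian vector then gives $\psi$.

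- The last step follows the decoupling method of quantum information theory [8] and Uhlmann's principle [18]. We also use Connes' joint distribution argument [3]. The passage from factorization to the centre is Neufang's [17], completed by an argument of Baker, Lau and Pym [1].

- We do not settle the problem for all co-amenable quantum groups. The trace on $\mathbb H$ is used throughout, and strong amenability is essential to our proof of Proposition 3.2.

## 2. Preliminaries

We write $\omega_{\xi,\eta}=\langle\,\cdot\,\xi,\eta\rangle$ and $\omega_\xi=\omega_{\xi,\xi}$. The symbol $\xi\otimes\bar\eta$ also denotes the operator $\langle\,\cdot\,,\eta\rangle\xi$. For standard facts on Kac algebras and quantum groups we refer to [5, 11].

**The subgroup.** Let $N=L_\infty(\mathbb H)$, with comultiplication $\Delta$, Haar trace $\tau$ and antipode $S$. The map $S$ is an involutive $*$-anti-automorphism which preserves $\tau$ and reverses $\Delta$. Since $\mathbb H$ is not compact, $\tau(1)=\infty$. We put $L_p=L_p(N,\tau)$, identify $L_1$ with $N_*$, and fix an orthonormal basis $(e_k)$ of $L_2$. The dual $(\hat N,\hat\tau,\hat S)$ is again unimodular. The left regular unitary $V\in N\bar\otimes\hat N$ satisfies
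$$\Delta(x)=V^*(1\otimes x)V,\qquad(\Delta\otimes\mathrm{id})V=V_{13}V_{23}.$$
Let $W$ be the left regular unitary of $\mathbb G$.

Closedness is meant in the sense of Vaes: there is a normal unital embedding $\iota:\hat N\to L_\infty(\hat{\mathbb G})$ respecting the comultiplications. Put $U=(\mathrm{id}\otimes\iota)V$. By [4, §1.3 and §3] and co-amenability, there is a surjective $*$-homomorphism $\pi:C_0(\mathbb G)\to C_0(\mathbb H)$ with $(\pi\otimes\mathrm{id})W=U$. Moreover, $(\mathrm{id}\otimes\pi)\Delta_{\mathbb G}$ extends to a normal embedding $\gamma:L_\infty(\mathbb G)\to L_\infty(\mathbb G)\bar\otimes N$, and
$$(\gamma\otimes\mathrm{id})\gamma=(\mathrm{id}\otimes\Delta)\gamma,\qquad(\gamma\otimes\mathrm{id})W=W_{13}U_{23}.$$
We regard $\psi\in N_*$ as the element $\psi\circ\pi$ of $\mathrm M(\mathbb G)$. For $a\in L_1(\mathbb G)$ we then have
$$a*\psi=(a\otimes\psi)\gamma,\qquad \langle y,\psi*a\rangle=(\psi\otimes a)(U^*(1\otimes y)U).$$

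**Translations.** For $b\in L_1$ let $T_b=(b\otimes\mathrm{id})\Delta$ and $R_b=(\mathrm{id}\otimes b)\Delta$. These maps have norm at most $\|b\|_1$ on $L_1$, $L_2$ and $N$, and every $T_b$ commutes with every $R_{b'}$. If $b$ is a state, they are unital, completely positive and trace preserving. On $L_2$ we have $T_b=(b\otimes\mathrm{id})(V^*)\in C_0(\hat{\mathbb H})$, and $T_b^*=T_{S(b)}$ for states $b$. The defining property of the antipode gives
$$T_b(x)=S(T_x(b))=R_{S(x)}(S(b))\qquad(b,x\in L_1\cap N).\tag{2.1}$$

**Conjugations.** For $\omega\in\hat N_*$ put
$$x_\omega=(\mathrm{id}\otimes\omega)V,\qquad \Phi_\omega(s)=(\mathrm{id}\otimes\omega)(V(s\otimes1)V^*)\qquad(s\in\mathcal B(L_2)).$$
Every normal state of $\hat N$ has the form $\omega_v$. For such a state let $Z_k=(\mathrm{id}\otimes\omega_{v,e_k})(V^*)\in N$. Then $\Phi_{\omega_v}(s)=\sum_k Z_k^*sZ_k$, and
$$\sum_kZ_k^*Z_k=1=\sum_kZ_kZ_k^*,\tag{2.2}$$
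$$\sum_k(1\otimes Z_k^*)\Delta(Z_k)=x_{\omega_v}^*\otimes1=\sum_k\Delta(Z_k)(1\otimes Z_k^*).\tag{2.3}$$
The left-hand equalities follow from unitarity and the formula for $(\Delta\otimes\mathrm{id})V$. The right-hand ones follow in the same way after applying $S$, respectively $S\otimes S$, because $S(Z_k)=(\mathrm{id}\otimes\omega_{v,e_k})(V)$.

Let $N$ act on $\overline{L_2}$ by $\bar\pi(x)\bar\eta=\overline{S(x)^*\eta}$, and put $\Pi=(\mathrm{id}\otimes\bar\pi)\Delta$. This is a normal representation of $N$ on the Hilbert–Schmidt operators $L_2\otimes\overline{L_2}$. Here $1\otimes\bar\pi(x)$ is right multiplication by $S(x)$, so that
$$\Pi(x_\omega)\zeta=\Phi_\omega(\zeta).$$
Hence the transpose of $\Phi_\omega$ with respect to $\mathrm{Tr}$ is $\Phi^t_\omega=\Phi_{\omega\circ\hat S}$. For $\omega=\omega_v$ this is the map $\sum_k Z_k(\cdot)Z_k^*$, so it is also the transpose on $N$ with respect to $\tau$. Consequently $\Phi_\omega$ has norm at most $\|\omega\|$ on the trace class and on each $L_p$. If $\omega$ is a state, it preserves both traces.

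Let $\mathcal D$ be the set of normal states of $\hat N$ with bounded density. It is dense in the normal states. By Plancherel's theorem, the elements $x_\omega$ with $\omega\in\mathcal D$ lie in $L_2$ and span a dense subspace. Also
$$\|\Phi_\omega(\xi\otimes\bar\xi)\|\le C_\omega\|\xi\|_\infty^2\qquad(\omega\in\mathcal D,\ \xi\in L_2\cap N).\tag{2.4}$$
Indeed, with $c=(\omega_{\xi,\eta}\otimes\mathrm{id})V$, we have
$$\langle\Phi_\omega(\xi\otimes\bar\xi)\eta,\eta\rangle=\omega(cc^*)\le C_\omega\hat\tau(c^*c)=C_\omega\|\xi\eta^*\|_2^2 .$$

Next let $\rho=\sum_k\rho_k\,f_k\otimes\bar f_k$ be a positive trace class operator whose restriction to $N$ has a bounded density $\psi$. For $x\in L_1\cap N$, formula (2.1) gives
$$\sum_{k,l}\rho_k\rho_l\langle\Pi(x)(f_k\otimes\bar f_l),f_k\otimes\bar f_l\rangle=(\psi\otimes\psi\circ S)\Delta(x)=\tau(\psi\,T_x\psi).\tag{2.5}$$

**Amenability.** By [2, Theorem 3.1], strong amenability provides unit vectors $v_n$ with $\|V(\eta\otimes v_n)-\eta\otimes v_n\|\to0$ for all $\eta$. Put $\omega_n=\omega_{v_n}\in\hat N_*$. For every state $b$ and every $\omega$,
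$$\|T_bv_n-v_n\|_2\to0,\qquad x_{\omega_n}\to1\ \text{weakly},\qquad\|\Phi_{\omega_n}^t\Phi_\omega-\Phi_\omega\|_{L_2\to L_2}\to0.\tag{2.6}$$
The first two statements are immediate. The relation $V_{12}V_{13}=V_{23}V_{12}V_{23}^*$ shows that $\Phi_\omega\Phi_{\omega_n}=\Phi_{\omega_n'}$ with $\|\omega_n'-\omega\|\to0$. Transposing gives the third.

For a state $b\in L_1$ and $x\in L_2$, put
$$\mathcal E_b(x)=\|x\|_2^2-\mathrm{Re}\langle T_bx,x\rangle.$$
Then $\mathcal E_b^{1/2}$ is a seminorm bounded by $\sqrt2\,\|\cdot\|_2$, and $\mathcal E_b(x^*)=\mathcal E_b(x)$.

**Lemma 2.1.**

(i) *If $\sum_k\|x_k\|_2^2<\infty$, then $\mathcal E_b\big((\sum_kx_k^*x_k)^{1/2}\big)\le2\sum_k\mathcal E_b(x_k)$.*

(ii) *Let $x\in L_2$ be positive, and let $q_t=1_{(t,\infty)}(x^2)$. Then*
$$\int_0^\infty\tau(q_t)\,dt=\|x\|_2^2,\qquad\int_0^\infty\mathcal E_b(q_t)\,dt\le\sqrt{2\mathcal E_b(x)}\,\|x\|_2 .$$

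*Proof.* Let $x\in L_2$ be self-adjoint. As in [3, §I.1], there is a positive measure $\mu$ on $\mathbb R^2\setminus\{0\}$ with $\mu(A\times B)=\tau(T_b(1_A(x))1_B(x))$. Away from $0$, both marginals are the spectral distribution of $x$. So for real $f$ with $f(0)=0$ and $f(x)\in L_2$,
$$\mathcal E_b(f(x))=\tfrac12\int|f(s)-f(s')|^2\,d\mu .$$
The second integral in (ii) therefore equals $\frac12\int|s^2-s'^2|\,d\mu$, and (ii) follows from the Cauchy–Schwarz inequality.

We also get $\mathcal E_b(|x|)\le\mathcal E_b(x)$, and the same holds for matrices over $N$. Apply this to $\left(\begin{smallmatrix}0&\mathbf x^*\\ \mathbf x&0\end{smallmatrix}\right)$, where $\mathbf x$ is a finite column of the $x_k$. This proves (i) for finite sums. The general case follows from the Powers–Størmer inequality $\|\sigma^{1/2}-\sigma'^{1/2}\|_2^2\le\|\sigma-\sigma'\|_1$. ∎

The next lemma links conjugation to norm estimates in $L_1(\mathbb G)$.

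**Lemma 2.2.** *Let $(\zeta_j),(\zeta_j')$ be bounded in $L_2\otimes\overline{L_2}$, and let $(\eta_j),(\eta_j')$ be bounded in $L_2$. Suppose that*
$$\|\Phi_\omega(\zeta_j\zeta_j^*-\eta_j\otimes\bar\eta_j)\|_{\mathrm{tr}}\to0\qquad(\omega\in\hat N_*),$$
*and likewise for $\zeta_j',\eta_j'$. Put $\theta_j=\langle\Pi(\cdot)\zeta_j,\zeta_j'\rangle$. Then for every $a\in L_1(\mathbb G)$,*
$$\|a*\theta_j\|\le\|a*\omega_{\eta_j,\eta_j'}\|+o(1).$$

*Proof.* Let $\mathcal C$ be the commutant of $\gamma(L_\infty(\mathbb G))$ on $L_2(\mathbb G)\otimes L_2$. If $X\in\mathcal C$, then $X_{12}$ commutes with $W_{13}U_{23}$. That is,
$$W_{13}^*X_{12}W_{13}=U_{23}X_{12}U_{23}^*.$$
Let $\chi=(\chi_0\otimes\omega)(W^*(\,\cdot\otimes1)W)$, where $\chi_0$ and $\omega$ are normal functionals. Then
$$(\chi\otimes\mathrm{id})(X)=\Phi_{\omega\circ\iota}\big((\chi_0\otimes\mathrm{id})(X)\big).$$
By the hypothesis and transposition, the functionals $\chi\otimes(\zeta_j\zeta_j^*-\eta_j\otimes\bar\eta_j)$ tend to zero in norm on $\mathcal C$. Such $\chi$ span a dense subspace of $\mathcal B(L_2(\mathbb G))_*$, by the Hahn–Banach theorem. So the convergence holds for every normal $\chi$.

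Write $a=\omega_{v,v'}$. We have shown that $v\otimes\zeta_j$ and $v\otimes\eta_j$ define functionals on $\mathcal C$ whose distance tends to zero. Each of these vectors is the image, under a $\mathcal C$-linear partial isometry, of the positive vector representing its functional in the standard form of $\mathcal C$. The two positive vectors are close by the Powers–Størmer inequality [7]. Hence there are $\mathcal C$-linear contractions $w_j$ with
$$\|w_j(v\otimes\eta_j)-v\otimes\zeta_j\|\to0.$$
Choose $w_j'$ in the same way for the primed vectors.

Let $y\in L_\infty(\mathbb G)$ be a contraction, and put
$$Y=(\mathrm{id}\otimes\Pi)\gamma(y)=(\gamma\otimes\bar\pi)\gamma(y).$$
Then $Y$ commutes with $\mathcal C\otimes1$. Therefore $w_j'^*Yw_j=\gamma(y_j)$ for a contraction $y_j$. Uniformly in $y$,
$$\langle y,a*\theta_j\rangle=\langle Y(v\otimes\zeta_j),v'\otimes\zeta_j'\rangle=\langle y_j,a*\omega_{\eta_j,\eta_j'}\rangle+o(1).\qquad∎$$

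## 3. The factorization theorem

Since $\tau(1)=\infty$, there are states in $L_1$ with arbitrarily small operator norm. Fix a state $b_0\le1$, and write $\mathcal E=\mathcal E_{b_0}$. Let $\mathcal P$ be the set of projections $q\in N$ with
$$0<\tau(q)<\infty,\qquad\mathcal E(q)\le\tfrac12\tau(q).$$
By (2.1), $\langle T_bq,q\rangle\le\|b\|_\infty\tau(q)^2$ for bounded states $b$. In particular $\tau(q)\ge\frac12$ on $\mathcal P$.

The trace is unbounded on $\mathcal P$. To see this, let $b$ be a bounded state, and put $b'=\frac12(b_0+b)$. By (2.6) and Lemma 2.1(i), $\mathcal E_{b'}(|v_n|)\to0$. Lemma 2.1(ii) then gives a non-zero projection $q$ of finite trace with $\mathcal E_{b'}(q)\le\frac14\tau(q)$. It follows that $q\in\mathcal P$ and $\tau(q)\ge1/(2\|b\|_\infty)$.

By approximating $|v_n|$, we also fix a positive $w\in L_1\cap N$ with $\|w\|_2=1$ and $\mathcal E(w)\le10^{-4}$. Let $d$ be the state $S(w^2)$. The following lemma shows that a small amount of translation invariance can be improved to membership of $\mathcal P$ at bounded cost.

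**Lemma 3.1.** *For each state $b\in L_1$ and each $c>0$ there is a constant $C$ with the following property. If $0\le u\le1$, $0<\tau(u)<\infty$ and $\|T_bu\|_2^2\ge c\,\tau(u)$, then there is $q\in\mathcal P$ with*
$$q\le C\,T_dT_bu,\qquad\tau(q)\ge\tau(u)/C.$$

*Proof.* Put $y=T_bu$ and $\sigma=T_d(y^2)$. Then $\sigma\le T_dy\le1$ and $\tau(\sigma)=\|y\|_2^2$. We write $\sigma$ as a sum of squares in two ways.

First, $\sigma=R_{S(y)^2}(w^2)$ by (2.1). So $\sigma=\sum_kw_k^*w_k$, where $w_k=R_k(w)$ and $R_k=R_{\omega_{S(y),e_k}}$. The maps $R_k$ commute with $T_{b_0}$, and right invariance gives $\sum_kR_k^*R_k=\|y\|_2^2$ on $L_2$. By Lemma 2.1(i),
$$\mathcal E(\sigma^{1/2})\le2\cdot10^{-4}\|y\|_2^2 .$$

Second, $\sigma=\sum_ky_k^*y_k$, where $\sum_ke_k\otimes y_k=V^*(d^{1/2}\otimes T_bu)$. Each $y_k$ has the form $T_{b_k}y$ with $\|b_k\|_1\le1$, so $\|y_k\|_1\le\tau(u)$. Now $V$ is a multiplier of $\mathcal K(L_2)\otimes C_0(\hat{\mathbb H})$, and $T_b\in C_0(\hat{\mathbb H})$. Hence for each $\varepsilon>0$ there is $n$, independent of $u$, with
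$$\sum_{k>n}\|y_k\|_2^2\le\varepsilon\|u\|_2^2 .$$
Put $x_0=(\sum_{k\le n}y_k^*y_k)^{1/2}$ and $x=(x_0-\delta)_+$. Then $\tau(x_0)\le n\tau(u)$, and
$$\|\sigma^{1/2}-x_0\|_2^2\le\varepsilon\tau(u),\qquad\|x_0-x\|_2^2\le\delta n\tau(u).$$
Choose $\varepsilon$ and then $\delta$, depending only on $b$ and $c$, so that $\|\sigma^{1/2}-x\|_2\le10^{-2}\|y\|_2$. Then
$$0\le x\le1,\qquad\|x\|_2^2\ge\tfrac c2\tau(u),\qquad\sqrt{2\mathcal E(x)}\le\tfrac14\|x\|_2 .$$
By Lemma 2.1(ii), some $q=1_{(t,\infty)}(x^2)$ with $0<t<1$ satisfies
$$\tfrac12\tau(q)-\mathcal E(q)\ge\tfrac14\|x\|_2^2 .$$
Thus $q\in\mathcal P$ and $\tau(q)\ge\frac c4\tau(u)$. Finally, $q\le\delta^{-2}x_0^2\le\delta^{-2}T_dT_bu$. ∎

We now set up the extremal problem. Fix countable dense sets of states in $L_1$ and in $\hat N_*$, the first containing $d$. Enumerate the corresponding maps $T_b$ and $\Phi_\omega$ as $Q_1,Q_2,\dots$, and let $Q_n^t$ be the transpose of $Q_n$ with respect to $\tau$. Choose a strictly positive $g_0\in C_0(\mathbb H)$ of finite trace, and put
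$$Q=\sum_{n\ge1}2^{-n}Q_n^t,\qquad g=\sum_{m\ge0}2^{-m}Q^m(g_0),\qquad k_j=g+\tfrac1j .$$
Then $\tau(g)<\infty$ and $Q(g)\le2g$. Consequently
$$\tau(k_jQ_n(x))\le2^{n+1}\tau(k_jx)\qquad(x\ge0).\tag{3.1}$$
For non-zero positive $u\in L_1$, define
$$\mathfrak m_j(u)=\tau(k_ju)/\tau(u)^{1/2}.$$
The infimum of $\mathfrak m_j$ on $\mathcal P$ is positive, since $\tau\ge\frac12$ there. It tends to $0$ as $j\to\infty$, since $\tau(g)<\infty$ and $\tau$ is unbounded on $\mathcal P$. Choose $q_j\in\mathcal P$ with
$$\mathfrak m_j(q_j)\le2\inf_{\mathcal P}\mathfrak m_j,$$
and put $r_j=\tau(q_j)$. By (3.1) and density,
$$r_j^{-1}\tau(g_0\Phi_\omega(q_j))\to0\qquad(\omega\in\hat N_*).\tag{3.2}$$

There are $\phi_j\in N$ with $0\le\phi_j\le1$ such that $\tau(\phi_jb)=r_j^{-1}\langle T_bq_j,q_j\rangle$ for all $b\in L_1$. We pass to a subsequence along which $\phi_j\to\phi$ in the $w^*$-topology, and along which $(r_j)$ is either bounded or tends to infinity. Since $\tau(\phi b_0)\ge\frac12$, we have $\phi\ne0$.

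**Proposition 3.2.** *If $r_j\to\infty$, then $\|T_b\Phi_\omega(q_j)\|_2^2=o(r_j)$ for all $b\in L_1$ and $\omega\in\hat N_*$.*

*Proof.* Suppose not. Then there are states $b,\omega$ in our countable sets, a number $c>0$ and a free ultrafilter $\mathcal U$, such that $y_j=\Phi_\omega(q_j)$ satisfies
$$\lim_{\mathcal U}r_j^{-1}\|T_by_j\|_2^2=c.$$
Note that $0\le y_j\le1$ and $\tau(y_j)=r_j$. In this proof all limits in $j$ are taken along $\mathcal U$. We will cut $y_j$ into small pieces without losing translation invariance, and contradict the choice of $q_j$.

*Step 1: an algebra of almost invariant elements.* Write $T_b^*T_b=T_{\beta^2}$, where $\beta\in L_2$ is a positive unit vector. Consider the derivations
$$D_j(z)=zy_j-y_jz,\qquad D_j'(z)=\Delta(z)(\beta\otimes y_j)-(\beta\otimes y_j)(1\otimes z).$$
Call a sequence $(z_j)$ in $N$ *slow* if $\|D_j(z_j)\|_2^2+\|D_j'(z_j)\|_2^2=o(r_j)$. Left and right multiplications commute. So the spectral theorem shows that a fixed Lipschitz function of a self-adjoint slow sequence is again slow, even if the sequence is unbounded.

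Let $\mathcal A\subseteq\ell_\infty(N)$ be the unital $C^*$-algebra generated by the bounded self-adjoint slow sequences. All its elements are slow. The functional
$$t(z)=\lim r_j^{-1}\tau(y_jz_jy_j)$$
is a non-zero finite trace on $\mathcal A$. Let $\mathcal M$ be the finite von Neumann algebra generated by its GNS representation. The map $z\mapsto(r_j^{-1/2}z_jy_j)$ embeds $L_2(\mathcal M)$ into the ultrapower of $L_2$.

*Step 2: $\mathcal M$ has no minimal projection.* Otherwise $L_2(\mathcal M)$ has a non-zero finite-dimensional $\mathcal A$-invariant subspace $F$. Represent the projection onto $F$ by projections $P_j$ of rank $\dim F$, and a unit vector $\xi\in F$ by unit vectors $\xi_j$. We have
$$\|\Phi_{\omega'}(\xi_j\otimes\bar\xi_j)\|\to0\qquad(\omega'\in\hat N_*).\tag{3.3}$$
For $\xi_j=r_j^{-1/2}z_jy_j$ and $\omega'\in\mathcal D$, this follows from (2.4) and $r_j\to\infty$. The general case follows by approximation.

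Let $(X_l)$ list the real and imaginary parts of the operators $Z_k$ belonging to $v_n$. Then
$$\sum_lX_l^2=1,\qquad\sum_lX_lsX_l=\tfrac12(\Phi_{\omega_n}+\Phi^t_{\omega_n})(s).$$
Using (2.3) for the second line, we obtain
$$\begin{aligned}
\sum_l\|D_j(X_l)\|_2^2&=2\langle y_j-\Phi_{\omega_n}^ty_j,\,y_j\rangle,\\
\sum_l\|(\Delta(X_l)-1\otimes X_l)(\beta\otimes y_j)\|_2^2&=2\big(1-\mathrm{Re}\langle x_{\omega_n}\beta,\beta\rangle\big)\|y_j\|_2^2,\\
\sum_l\|P_jX_l\xi_j\|_2^2&\le\dim F\cdot\big\|\tfrac12(\Phi_{\omega_n}+\Phi_{\omega_n}^t)(\xi_j\otimes\bar\xi_j)\big\|.
\end{aligned}$$
Let $n=n(j)$ tend to infinity sufficiently slowly. Let $u_j=\sum_l\pm X_l$ be a sufficiently long finite sum with independent random signs. By (2.6) and (3.3), the random variable
$$A_j=r_j^{-1}\|D_j(u_j)\|_2^2+r_j^{-1}\|D_j'(u_j)\|_2^2+\|P_ju_j\xi_j\|_2^2$$
satisfies $\mathbb EA_j\le\varepsilon_j^2$ for some positive $\varepsilon_j\to0$. Also $\mathbb E\|u_j\xi_j\|_2^2\to1$. Moreover $\mathbb E\|u_j^2\xi_j\|_2^2\le3$, since each of the three pairings in $\mathbb E u_j^4$ contributes an operator of norm at most $1$, by the Cauchy–Schwarz inequality. Hence we can fix the signs so that
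$$\|u_j\xi_j\|_2^2-\tfrac16\|u_j^2\xi_j\|_2^2-\varepsilon_j^{-1}A_j\ge\tfrac12-o(1).$$
As $\|u_j\xi_j\|_2^2\le\|u_j^2\xi_j\|_2$, it follows that
$$A_j\to0,\qquad\lim\|u_j^2\xi_j\|_2\le6,\qquad\lim\|u_j\xi_j\|_2^2\ge\tfrac12 .$$

Thus $(u_j)$ is slow, and $z=(e^{iu_j/10})$ belongs to $\mathcal A$. The vector $-10i(z-1)\xi$ lies in $F$. By Taylor's formula it is within $3/10$ of $(u_j\xi_j)$. But the latter vector is orthogonal to $F$ and has norm at least $1/\sqrt2$. This is a contradiction.

*Step 3: cutting.* Fix $\delta>0$. By Step 2 and Kaplansky's density theorem, there is a self-adjoint $h=(h_j)\in\mathcal A$ whose distribution under $t$ has only atoms of mass less than $\delta$. Partition $\mathbb R$ into finitely many intervals $I_i$ of mass at most $2\delta$, with endpoints of mass zero. Put $f_{ij}=1_{I_i}(h_j)$.

Each sequence $(f_{ij})_j$ is slow. Indeed, consider the joint distribution of the left and right multiplications occurring in $D_j(h_j)$, at the vector $r_j^{-1/2}y_j$. It converges to the distribution of $h$ placed on the diagonal, and the endpoints of $I_i$ carry no mass. The same holds for $D_j'$ and the vector $r_j^{-1/2}\beta\otimes y_j$.

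We now drop the index $j$, and put $a_i=y^{1/2}f_iy^{1/2}$. Then $\sum_ia_i=y$. Since $|(\sqrt s-\sqrt{s'})\sqrt{s'}|\le|s-s'|$, we have $\|a_i-f_iy\|_2\le\|D(f_i)\|_2$. Hence $\|a_i\|_2^2\le2\delta r+o(r)$. Slowness also gives
$$\|T_ba_i\|_2^2=\langle\Delta(y)(\beta\otimes1),\Delta(f_i)(\beta\otimes f_iy)\rangle+o(r)=\langle T_{\beta^2}y,\,yf_i\rangle+o(r).$$
Summing over $i$ yields $\sum_i\|T_ba_i\|_2^2=cr+o(r)$. So for $\mathcal U$-almost all $j$, some non-zero $a=a_i$ satisfies $\|a\|_2^2\le3\delta r$ and
$$\|T_ba\|_2^2\ge\frac c4\Big(\tau(a)+r\,\frac{\tau(ka)}{\tau(ky)}\Big).$$
Since $\|T_ba\|_2^2\le\|a\|_2^2\le\tau(a)$, we deduce
$$\tau(a)\le\frac{12\delta}{c}\,r,\qquad\tau(ka)\le\frac4c\,\frac{\tau(a)\tau(ky)}r .$$
Together with (3.1), this gives $\mathfrak m(a)\le C_1\sqrt\delta\,\mathfrak m(q)$.

Apply Lemma 3.1 to $a$, with the constant $c/4$, and use (3.1) again. We obtain $q'\in\mathcal P$ with
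$$\mathfrak m(q')\le C_2\sqrt\delta\,\mathfrak m(q).$$
The constants $C_1,C_2$ depend on neither $\delta$ nor $j$. For small $\delta$ this contradicts the choice of $q=q_j$. ∎

For $\omega\in\mathcal D$, define
$$\xi_j=r_j^{-1/2}q_j,\qquad\zeta_j(\omega)=r_j^{1/2}\,\Phi_\omega(\xi_j\otimes\bar\xi_j).$$
The operator $\zeta_j(\omega)$ is positive and has trace $r_j^{1/2}$. By (2.5),
$$\langle\Pi(x)\zeta_j(\omega),\zeta_j(\omega')\rangle=\tau(\phi_j\,x_{\omega'}^*xx_\omega)\qquad(x\in N).\tag{3.4}$$
In particular $\|\zeta_j(\omega)\|_{\mathrm{HS}}\le\|x_\omega\|_2$. By (2.4), $\zeta_j(\omega)^2\le C_\omega\Phi_\omega(\xi_j\otimes\bar\xi_j)$. Hence the density $\psi_j$ of the restriction of $\zeta_j(\omega)^2$ to $N$ satisfies
$$\psi_j\le C_\omega r_j^{-1}\Phi_\omega(q_j),\qquad\tau(g_0\psi_j)\to0,\tag{3.5}$$
where the limit comes from (3.2).

We say that a bounded sequence $(\eta_j)$ in $L_2$ *tends to infinity* if $x\eta_j\to0$ for all $x\in C_0(\mathbb H)$. This is equivalent to $\langle g_0\eta_j,\eta_j\rangle\to0$. We use the same phrase for a sequence of functionals $\omega_{\eta_j,\eta_j'}\in N_*$ when both vector sequences tend to infinity.

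**Lemma 3.3.** *Suppose that $r_j\to\infty$, and let $\omega\in\mathcal D$. There is a sequence $(\eta_j)$ tending to infinity such that*
$$\|\Phi_\nu(\zeta_j(\omega)^2-\eta_j\otimes\bar\eta_j)\|_{\mathrm{tr}}\to0\qquad(\nu\in\hat N_*).$$

*Proof.* Write $\zeta=\zeta_j(\omega)$, and diagonalize $\rho=\zeta^2=\sum_k\rho_kf_k\otimes\bar f_k$. Let $\eta=\sum_k\rho_k^{1/2}\mathsf g_kf_k$, where the $\mathsf g_k$ are independent standard complex Gaussian variables. Fix $\nu=\omega_v\in\mathcal D$.

The variables $\mathsf g_k\bar{\mathsf g}_l-\delta_{kl}$ are orthonormal. Put $b=x_\nu^*x_\nu$. Then (2.5), (3.5) and Proposition 3.2 give
$$\mathbb E\|\Phi_\nu(\eta\otimes\bar\eta-\rho)\|_{\mathrm{HS}}^2=\tau(\psi_jT_b\psi_j)\le C_\omega^2r_j^{-2}\langle T_b\Phi_\omega q_j,\Phi_\omega q_j\rangle=o(1/r_j).\tag{3.6}$$

To pass to the trace norm, we show that $\Phi_\nu(\rho)$ is nearly supported on a space of dimension $O(r_j)$. Put $x_k=x_{\omega_{v,e_k}}$ and $\zeta^{(k)}=\Pi(x_k)\zeta$. Since $s\mapsto V(s\otimes1)V^*$ is multiplicative,
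$$\Phi_\nu(\rho)=\sum_k\zeta^{(k)*}\zeta^{(k)}.$$
By (3.4), $\|\zeta^{(k)}\|_{\mathrm{HS}}^2\le\|x_kx_\omega\|_2^2$. This bound is independent of $j$, and is summable because $\sum_kx_k^*x_k=1$. Also $\|\zeta^{(k)}\|_{\mathrm{tr}}\le r_j^{1/2}$. So the squares of the singular values of $\zeta^{(k)}$, beyond the first $m$, have sum at most $r_j/m$. Consequently, for each $\varepsilon>0$ there is a projection $P$ with
$$\operatorname{rank}P\le L_\varepsilon r_j,\qquad\mathrm{Tr}((1-P)\Phi_\nu(\rho))\le\varepsilon,$$
where $L_\varepsilon$ is independent of $j$.

For positive $A$ we have $\|A-PAP\|_{\mathrm{tr}}\le2(\mathrm{Tr}A)^{1/2}(\mathrm{Tr}(1-P)A)^{1/2}$. Apply this to $\Phi_\nu(\rho)$ and to $\Phi_\nu(\eta\otimes\bar\eta)$, and use (3.6) on the range of $P$. We obtain
$$\mathbb E\|\Phi_\nu(\eta\otimes\bar\eta-\rho)\|_{\mathrm{tr}}\le4(\varepsilon\,\mathrm{Tr}\rho)^{1/2}+o(1).$$
Thus this expectation tends to zero.

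Let $(\nu_m)$ be dense in $\mathcal D$. By dominated convergence and (3.5), the expectation of
$$\langle g_0\eta,\eta\rangle+\sum_m2^{-m}\|\Phi_{\nu_m}(\eta\otimes\bar\eta-\rho)\|_{\mathrm{tr}}$$
tends to zero. Choose realizations $\eta_j$ for which this quantity tends to zero. Taking traces shows that $(\eta_j)$ is bounded. The assertion for all $\nu$ follows by density. ∎

**Proposition 3.4.** *Let $b\in L_1(\mathbb G)$ and $\varepsilon>0$. There are finitely many sequences $(\psi_j^1),\dots,(\psi_j^n)$ in $N_*$, each tending to infinity, such that*
$$\|a*b\|\le\varepsilon\|a\|+\liminf_j\sum_{i=1}^n\|a*\psi_j^i\|\qquad(a\in L_1(\mathbb G)).$$

*Proof.* Let $\mathcal I$ be the set of $b\in\mathrm M(\mathbb G)$ for which the assertion holds for every $\varepsilon>0$. It is a closed right ideal. Fix $\omega,\omega'\in\mathcal D$, and put
$$\theta_j=\langle\Pi(\cdot)\zeta_j(\omega),\zeta_j(\omega')\rangle,\qquad\theta=x_\omega\phi x_{\omega'}^*\in L_1 .$$
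By (3.4), $\theta_j\to\theta$ weakly, so that $\|a*\theta\|\le\liminf_j\|a*\theta_j\|$. We claim that $\theta\in\mathcal I$.

If $r_j\to\infty$, this follows from Lemmas 3.3 and 2.2.

Suppose instead that $(r_j)$ is bounded. Diagonalize
$$\zeta_j(\omega)=\sum_k\eta_{kj}\otimes\bar f_{kj},$$
where the $f_{kj}$ are orthonormal eigenvectors in order of decreasing eigenvalue, and $\eta_{kj}=\zeta_j(\omega)f_{kj}$. Each sequence $(\eta_{kj})_j$ tends to infinity by (3.5). The terms with $k>m$ have total Hilbert–Schmidt norm at most $(r_j/m)^{1/2}$. Treat $\zeta_j(\omega')$ in the same way. The operator $(\mathrm{id}\otimes\Pi)\gamma(y)$ lies in $\gamma(L_\infty(\mathbb G))\bar\otimes\mathcal B(\overline{L_2})$, so each of its matrix entries in the last leg is $\gamma(y')$ for some $y'$ with $\|y'\|\le\|y\|$. Hence, for large $m$ and all $a$ and $j$,
$$\|a*\theta_j\|\le\varepsilon\|a\|+\sum_{k,l\le m}\|a*\omega_{\eta_{kj},\eta_{lj}'}\|.$$
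This proves the claim.

The elements $x_\omega$ span a dense subspace of $L_2$. Therefore $\mathcal I$ contains $zL_1$, where $z\ne0$ is the central support of $\phi$. Suppose that $y\in L_\infty(\mathbb G)$ annihilates $zL_1*L_1(\mathbb G)$. Then $(z\otimes1)U^*(1\otimes y)U=0$. Since $z\otimes1$ commutes with $U$, we get $y=0$. By the Hahn–Banach theorem, $\mathcal I\supseteq L_1(\mathbb G)$. ∎

**Theorem 3.5 (factorization).** *Let $b\in L_1(\mathbb G)$ and $\varepsilon>0$. There are $n\in\mathbb N$ and a bounded family $(\Psi_p^i)_{p\in\mathbb N,\,i\le n}$ in $L_1(\mathbb G)^{**}$ with the following property. For every sequence $(y_p)$ in the unit ball of $L_\infty(\mathbb G)$, there are $x^1,\dots,x^n\in L_\infty(\mathbb G)$ such that*
$$\Big\|b\odot y_p-\sum_{i=1}^n\Psi_p^i\odot x^i\Big\|\le3\varepsilon\qquad(p\in\mathbb N).$$

*Proof.* We first show that if $(\psi_j)$ tends to infinity, then for all $a,c\in L_1(\mathbb G)$,
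$$\|c+a*\psi_j\|\ge\|c\|+\|a*\psi_j\|-o(1).\tag{3.7}$$
Let $h\in C_0(\mathbb G)$ with $0\le h\le1$. If $(\eta_j)$ tends to infinity, then
$$\|\gamma(h)(v\otimes\eta_j)\|^2=\big\langle\pi\big((\omega_v\otimes\mathrm{id})\Delta_{\mathbb G}(h^2)\big)\eta_j,\eta_j\big\rangle\to0.$$
Thus $(a*\psi_j)(h\,\cdot)$ and $(a*\psi_j)(\cdot\,h)$ tend to zero in norm. Take $h$ from an approximate unit, so that $c((1-h)\,\cdot)$ and $c(\cdot\,(1-h))$ are small. Testing on the contractions $hxh+(1-h)x'(1-h)$, where $\|x\|,\|x'\|\le1$, gives (3.7).

Now take the sequences from Proposition 3.4. Let $E_1\subseteq E_2\subseteq\cdots$ be finite-dimensional subspaces with dense union in $L_1(\mathbb G)$. Choose $0<\delta_t<1$ with $2n\delta_t\le\varepsilon$ and $\prod_t(1-\delta_t)\ge\frac12$. By compactness of finite-dimensional balls, we can pass inductively to a common subsequence, indexed by $t$, such that
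$$\|a*b\|\le2\varepsilon\|a\|+\sum_i\|a*\psi_t^i\|,$$
$$\|c+a*\psi_t^i\|\ge(1-\delta_t)\|c\|+\|a*\psi_t^i\|-\delta_t\|a\|$$
for all $a\in E_t$ and $c\in\sum_{s<t}E_s*\psi_s^i$. Iterate the second inequality and combine it with the first. For finitely many $a_t\in E_t$ we obtain
$$\sum_t\|a_t*b\|\le2\sum_i\Big\|\sum_ta_t*\psi_t^i\Big\|+3\varepsilon\sum_t\|a_t\|.\tag{3.8}$$

Let $t\mapsto p(t)$ take each value in $\mathbb N$ infinitely often. The linear functional
$$(a_t)\mapsto\sum_t\langle y_{p(t)},a_t*b\rangle$$
is dominated by the right side of (3.8). By the Hahn–Banach theorem, there are $x^i\in L_\infty(\mathbb G)$ with
$$\Big|\langle y_{p(t)},a*b\rangle-\sum_i\langle x^i,a*\psi_t^i\rangle\Big|\le3\varepsilon\|a\|\qquad(a\in E_t).$$

Let $(c_t)$ be a sequential bounded approximate identity of $L_1(\mathbb G)$. For each $p$, choose a free ultrafilter on $\{t:p(t)=p\}$, and let $\Psi_p^i$ be the $w^*$-limit of $c_t*\psi_t^i$ along it. These functionals do not depend on $(y_p)$. Passing to the limit in the last inequality, for $a\in\bigcup_tE_t$, proves the theorem. ∎

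## 4. Application to the topological centre problem

*Proof of Theorem 1.1.* The inclusion $L_1(\mathbb G)\subseteq Z_t(L_1(\mathbb G)^{**})$ holds in every Banach algebra. Conversely, let $m\in Z_t(L_1(\mathbb G)^{**})$ and $b\in L_1(\mathbb G)$. We first show that $m\odot b\in L_1(\mathbb G)$. As $L_1(\mathbb G)$ is separable, it suffices to prove that $\langle m,b\odot y_p\rangle\to0$ for every $w^*$-null sequence $(y_p)$ in the unit ball of $L_\infty(\mathbb G)$.

Fix $\varepsilon>0$ and a free ultrafilter on $\mathbb N$, along which the following limits in $p$ are taken. Apply Theorem 3.5, and let $\Psi^i$ be the $w^*$-limit of $\Psi_p^i$. Since $b\odot y_p\to0$ in the $w^*$-topology,
$$\Big\|\sum_i\Psi^i\odot x^i\Big\|\le3\varepsilon .$$
Since $m$ lies in the topological centre,
$$\lim_p\langle m,\Psi_p^i\odot x^i\rangle=\lim_p\langle m\odot\Psi_p^i,x^i\rangle=\langle m,\Psi^i\odot x^i\rangle .$$
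Therefore $\lim_p|\langle m,b\odot y_p\rangle|\le6\varepsilon\|m\|$. As $\varepsilon$ and the ultrafilter were arbitrary, $m\odot b\in L_1(\mathbb G)$.

Now let $(c_t)$ be a sequential bounded approximate identity. Every $w^*$-cluster point $E$ of $(c_t)$ satisfies $m\odot E=m$. By continuity of left multiplication by $m$, it follows that $m\odot c_t\to m$ in the $w^*$-topology. So $(m\odot c_t)$ is a weakly Cauchy sequence in $L_1(\mathbb G)$. The predual of a von Neumann algebra is weakly sequentially complete, and hence $m\in L_1(\mathbb G)$. ∎

*Proof of Theorem 1.2.* For $\mu\in\mathrm M(\mathbb G)$ and $\Psi\in\mathrm{LUC}(\mathbb G)^*$ we have
$$\langle\mu\odot\Psi,y\odot a\rangle=\langle\Psi,y\odot(a*\mu)\rangle,$$
which is $w^*$-continuous in $\Psi$. Thus $\mathrm M(\mathbb G)$ lies in the topological centre.

Conversely, let $m\in Z_t(\mathrm{LUC}(\mathbb G)^*)$. Let $\mu$ be its restriction to $C_0(\mathbb G)\subseteq\mathrm{LUC}(\mathbb G)$. For $a\in L_1(\mathbb G)$, define $m_a\in L_1(\mathbb G)^{**}$ by $\langle m_a,y\rangle=\langle m,y\odot a\rangle$. For $\Psi\in L_1(\mathbb G)^{**}$,
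$$\langle m_a\odot\Psi,y\rangle=\big\langle m\odot(\Psi|_{\mathrm{LUC}(\mathbb G)}),\,y\odot a\big\rangle .$$
So $m_a$ lies in the topological centre of $L_1(\mathbb G)^{**}$, and it is normal by Theorem 1.1. The normal functionals $m_a$ and $a*\mu$ agree on $C_0(\mathbb G)$, hence everywhere. Consequently $\langle m,y\odot a\rangle=\langle y,a*\mu\rangle$ for all $y$ and $a$. This says that $m=\mu\in\mathrm M(\mathbb G)$. ∎
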